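\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\LP}{\mathcal{L\text{-}P}}
\newcommand{\q}{\widetilde q}
\newcommand{\tu}{\widetilde u}

\begin{document}

\title[Petrovitch's series and the partial theta function]{Petrovitch's series and the partial theta function: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
More than a century ago M.~Petrovitch considered power series with positive coefficients $a_n$ whose sections have only real roots. V.~Kostov and B.~Shapiro found the sharp lower bounds $m_n$ for the quotients $a_n^2/(a_{n-1}a_{n+1})$ in this class. Their main theorem says that $m_n$ tends to $1/\q$, where $\q$ is the largest parameter for which the partial theta function has only real zeros, and that the extremal polynomials, reverted and rescaled, tend to this function. We give a short self-contained proof of this theorem, including the description of the extremal polynomials and the strict monotonicity of $m_n$. It rests on one comparison of complete symmetric functions with power sums and needs no asymptotic analysis of roots.
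\end{abstract}

\keywords{real-rooted polynomials, section-hyperbolic polynomials, Laguerre-P\'olya class, partial theta function}
\subjclass[2020]{Primary 30C15; Secondary 12D10, 26C10}

\maketitle

\section{Introduction}

A real polynomial is called \emph{hyperbolic} if all its roots are real. Following \cite{KS}, we call a polynomial $p(x)=1+a_1x+\dots+a_Nx^N$ with positive coefficients \emph{section-hyperbolic} if each of its sections $1+a_1x+\dots+a_nx^n$, $1\le n\le N$, is hyperbolic. We write $\Delta_N$ for the set of such polynomials of degree $N$. The question below grew out of the work of G.~H.~Hardy \cite{Ha}, M.~Petrovitch \cite{Pe} and J.~I.~Hutchinson \cite{Hu}, and is attributed in \cite{KS} to I.~V.~Ostrovskii.

\begin{problem}
Determine the numbers
$$m_n=\inf\left\{\frac{a_n^2}{a_{n-1}a_{n+1}}\;:\;p\in\Delta_N,\ N>n\right\},\qquad n=1,2,\dots,$$
and their behavior as $n\to\infty$. (Here $a_0=1$.)
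\end{problem}

Hutchinson showed that a polynomial is section-hyperbolic if all these quotients are at least $4$, whence $m_n\le4$. O.~Katkova and A.~Vishnyakova proved that $m_n\ge 3$, see \cite[Theorem~1]{KS}. The problem was solved by V.~Kostov and B.~Shapiro. The three theorems below are theirs; they are Theorems 2, 3 and 4 of \cite{KS}. (All references to \cite{KS} are to its arXiv version.)

\emph{Petrovitch's polynomials} $p_n(x)=\sum_{j=0}^nA_jx^j$ are defined by $p_1=1+x$ and $p_{n+1}=p_n+A_{n+1}x^{n+1}$, where $A_{n+1}>0$ is as large as the hyperbolicity of $p_{n+1}$ permits. For example, $p_3=1+x+x^2/4+x^3/54$.

\begin{theorem}\label{th:extr}
For every $n\ge1$ one has $m_n=A_n^2/(A_{n-1}A_{n+1})$. In $\Delta_{n+1}$ this value is attained only at the polynomials $p_{n+1}(cx)$, $c>0$.
\end{theorem}

\begin{theorem}\label{th:monot}
One has $m_1>m_2>m_3>\cdots$.
\end{theorem}

The limit of this sequence is expressed through the \emph{partial theta function}
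$$\Psi(q,u)=\sum_{j=0}^\infty q^{\binom{j+1}{2}}u^j,\qquad 0<q<1,$$
which is an entire function of $u$ of order zero. It belongs to the Laguerre-P\'olya class $\LP^+$ exactly when all its zeros are real, and hence negative.

Let $P_n(x)=x^np_n(1/x)$ be the \emph{reverted} polynomial. We will see that for $n\ge2$ it has exactly one multiple root $\zeta_n<0$, which is double. Put $\widetilde P_n(x)=P_n(-\zeta_nx)/P_n(0)$. The main result of \cite{KS} reads as follows.

\begin{theorem}\label{th:limit}
There is a largest number $\q\in(0,1)$ such that $\Psi(\q,\cdot)\in\LP^+$, and
$$\lim_{n\to\infty}m_n=1/\q .$$
The function $\Psi(\q,\cdot)$ has exactly one multiple zero $\tu$, which is real and double, and $\widetilde P_n(x)\to\Psi(\q,-\tu x)$ uniformly on compact subsets of $\bC$.
\end{theorem}

The constant $1/\q\approx3.2336$ was found by O.~Katkova, T.~Lobova and A.~Vishnyakova \cite{KLV1}, who showed that the membership of the partial theta function in $\LP^+$ is decided by its sign on a single interval. Series whose quotients are assumed to converge, or to be monotone, are treated in \cite{KLV2} and \cite{NV}. In the problem above no such assumption is available.

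The proof of Theorem~\ref{th:limit} in \cite{KS} runs through numerical two-sided bounds for ratios of critical points, a system of nested intervals, a transcendental equation for $\q$ and a construction of the limit function from its critical points. Theorems~\ref{th:extr} and~\ref{th:monot} are treated there by two separate deformation arguments. Our purpose is to replace all this by one monotonicity statement, Lemma~\ref{lm:key}. It gives Theorems~\ref{th:extr} and~\ref{th:monot} at once. After that the convergence can be read off from the coefficients, and the limit is identified by bounding an alternating series by its first term. Besides calculus we use only Hurwitz's theorem and Hadamard's factorization of functions of order zero.

\begin{remark}
Several ingredients are borrowed. Reversion goes back to \cite{Pe}. The recursion for the reverted polynomials, the functional equation for their limit and the idea of deforming a polynomial to the extremal one come from \cite{KS}. Lemma~\ref{lm:step} is a variant of \cite[Lemma~8]{KS} and is in the spirit of the criterion of \cite{KLV1}. The first three power sums of the roots appear in the proof of the bound $m_n\ge3$, and coefficientwise positivity was applied to the partial theta function, for a different purpose, by A.~Sokal \cite{So}. To our knowledge Lemma~\ref{lm:key} and its use are new. No result of these papers is used in the proofs.
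\end{remark}

\section{Proofs}

We begin with a normalization. For a polynomial $p=\sum_{j=0}^N a_jx^j$ with $a_0=1$ and positive coefficients set
$$q_n=\frac{a_{n-1}a_{n+1}}{a_n^2},\qquad
F_n(x)=\sum_{j=0}^n\frac{a_{n-j}}{a_n}\left(-\frac{a_n}{a_{n-1}}\,x\right)^j .$$
The numbers $q_1,\dots,q_{N-1}$ determine $p$ up to a scaling of $x$. The polynomial $F_n$ is the $n$th section of $p$, reverted and rescaled. Directly from the definition,
\begin{equation}\label{eq:rec}
F_1(x)=1-x,\qquad F_{n+1}(x)=1-xF_n(q_nx),
\end{equation}
and therefore
\begin{equation}\label{eq:coef}
F_n(x)=1-x+\sum_{j=2}^n q_{n-1}^{\,j-1}q_{n-2}^{\,j-2}\cdots q_{n-j+1}\,(-x)^j .
\end{equation}

Denote by $\cH$ the set of all finite or infinite products
$$F(x)=\prod_i(1-t_ix),\qquad t_1\ge t_2\ge\dots>0,\qquad \sum_it_i=1 .$$
Thus the $n$th section of $p$ is hyperbolic if and only if $F_n\in\cH$. A function $F\in\cH$ has no zeros in the disk $|x|<1$. Between $0$ and its smallest zero $1/t_1\ge1$ the function $\log (xF(x))$ has negative second derivative. Hence $xF(x)$ has exactly one critical point $\xi=\xi(F)$ there, a nondegenerate maximum. Since $1/\xi=\sum_i t_i/(1-t_i\xi)>1$, we have $\xi<1$. As $F(x)\le e^{-x}$ on $[0,1]$, we get
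\begin{equation}\label{eq:M}
M(F):=\max_{0\le x\le1}xF(x)=\max_{0\le x\le 1/t_1}xF(x)=\xi F(\xi)\le 1/e .
\end{equation}

\begin{lemma}\label{lm:step}
Let $F\in\cH$, $q>0$ and $G(x)=1-xF(qx)$.

\noindent{\rm (i)} If $G\in\cH$, then $q\le M(F)$.

\noindent{\rm (ii)} If $F$ is a polynomial, $F-1$ is hyperbolic and $q\le M(F)$, then $G\in\cH$.

\noindent{\rm (iii)} If in {\rm(ii)} one has $q=M(F)$, then the smallest zero of $G$ is double and equals $\xi(F)/q$, the other zeros are simple, and any two distinct zeros are separated by a point at which $|G|\ge1$.
\end{lemma}

\begin{proof}
(i) Let $w$ be the smallest zero of $G$. On $(0,w]$ we have $G<1$, that is, $F(qx)>0$. So $qw$ lies to the left of all zeros of $F$, and $G(w)=0$ gives $q=qwF(qw)\le M(F)$.

(ii), (iii) Let $n=\deg F$, and let $y_1\le\dots\le y_{n-1}$ be the zeros of $F'$. They weakly interlace the zeros of $F$ and also those of $F-1$, and both polynomials are positive near $-\infty$. Hence $F(y_j)\le0$ for odd $j$ and $F(y_j)\ge1$ for even $j$. In particular the $y_j$ are distinct, and $y_j\ge1>\xi$. Therefore the polynomial $g(y)=G(y/q)=1-yF(y)/q$ satisfies
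$$g(0)=1,\qquad g(\xi)\le0,\qquad g(y_j)\ge1\ \ (j\text{ odd}),\qquad g(y_j)\le 1-e<-1\ \ (j\text{ even}).$$
The alternation continues at $y_n:=+\infty$, where $g$ has the sign $(-1)^{n+1}$. Also $g'(\xi)=0$. So $g$ has at least two zeros in $(0,y_1)$, counted with multiplicity, and at least one in each of the $n-1$ intervals $(y_j,y_{j+1})$. Since $\deg g=n+1$, these are all its zeros, and $G\in\cH$. If $q=M(F)$, then $g(\xi)=0$, so the first two zeros coincide with $\xi$, and (iii) follows.
\end{proof}

By \eqref{eq:rec}, $F_{n+1}-1$ is hyperbolic whenever $F_n$ is. So Lemma~\ref{lm:step} and induction show that $p$ is section-hyperbolic if and only if
$$0<q_n\le M(F_n)\qquad\text{for all } n<N .$$
We call such sequences $(q_n)$ \emph{admissible}, and we call the $n$th step \emph{maximal} if $q_n=M(F_n)$. Petrovitch's polynomials correspond to the sequence all of whose steps are maximal. In this case we write $r_n$ and $E_n$ instead of $q_n$ and $F_n$, so that
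$$r_n=M(E_n)=\frac{A_{n-1}A_{n+1}}{A_n^2},\qquad E_n(x)=\frac{1}{P_n(0)}\,P_n\Bigl(-\frac{A_n}{A_{n-1}}\,x\Bigr).$$
The next lemma is the heart of the proof.

\begin{lemma}\label{lm:key}
Fix $k\ge1$ and an admissible sequence $q_1,\dots,q_{k-1}$. Let $q_k=s\in(0,M(F_k)]$, and let all later steps be maximal. Then every $q_n$ with $n\ge k$ is a strictly increasing function of $s$.
\end{lemma}

\begin{proof}
The maximum in \eqref{eq:M} is nondegenerate, so by the implicit function theorem all $q_n$ and $F_n$ depend smoothly on $s$. A dot will denote $\partial/\partial s$. Put $\phi_n=\dot F_n/F_n$. This function is holomorphic for $|x|<1$, and by \eqref{eq:coef}
$$\phi_{n+1}(x)=\dot q_nx^2+O(x^3).$$
We prove by induction on $n\ge k$ that \emph{$\dot q_n>0$ and all Taylor coefficients of $\phi_{n+1}$ are nonnegative}.

Write $F=F_n$, $G=F_{n+1}$, $q=q_n$, $\xi=\xi(F)$, $\gamma=\dot q/q$ and $\phi_n=\sum_{j\ge2}c_jx^j$. Differentiating $G(x)=1-xF(qx)$ in $s$ and in $x$, we find
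\begin{align*}
\dot G&=-(1-G)\,\phi_n(qx)-\gamma\, qx^2F'(qx),\\
xG'&=-(1-G)-qx^2F'(qx).
\end{align*}
Eliminating $F'$ and dividing by $G$ gives
\begin{equation}\label{eq:phi}
\phi_{n+1}(x)=\bigl(\gamma-\phi_n(qx)\bigr)\Bigl(\frac1G-1\Bigr)+\gamma\,\frac{xG'}{G}.
\end{equation}
Let $G=\prod_i(1-t_ix)$ with $t_1\ge t_2\ge\cdots$. Then
$$\frac1G-1=\sum_{m\ge1}h_mx^m,\qquad \frac{xG'}{G}=-\sum_{m\ge1}\sigma_mx^m,$$
where $h_m$ is the sum of all monomials of degree $m$ in the $t_i$, and $\sigma_m=\sum_it_i^m$. By \eqref{eq:phi}, the coefficient of $x^m$ in $\phi_{n+1}$ equals
\begin{equation}\label{eq:cm}
\gamma\,(h_m-\sigma_m)-\sum_{j=2}^{m-1}c_jq^jh_{m-j}.
\end{equation}
Note that $h_m-\sigma_m\ge0$ is the sum of those monomials of degree $m$ which involve at least two of the variables.

If $n=k$, then $\dot q=1$ and $\phi_k=0$, so \eqref{eq:cm} is nonnegative.

Let $n>k$. By the inductive hypothesis all $c_j\ge0$ and $c_2=\dot q_{n-1}>0$. Since $q=\xi F(\xi)$ is a critical value, $\dot q=\xi\dot F(\xi)$, and so
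$$\gamma=\phi_n(\xi)=\sum_{j\ge2}c_j\xi^j>0 .$$
By Lemma~\ref{lm:step}(iii) we have $t_1=t_2=q/\xi$. Hence, for $2\le j<m$,
$$q^jh_{m-j}=\xi^j\,t_1^{j-1}t_2\,h_{m-j}\le\xi^j\,(h_m-\sigma_m),$$
because $t_1^{j-1}t_2h_{m-j}$ is a sum of distinct monomials of degree $m$, each involving both $t_1$ and $t_2$. Multiplying by $c_j$ and summing over $j$, we see that \eqref{eq:cm} is again nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:extr}]
Let $q_1,\dots,q_n$ be admissible. For $0\le k\le n$ let $Q_k$ be the $n$th term of the sequence which begins with $q_1,\dots,q_k$ and continues by maximal steps. By Lemma~\ref{lm:key}, $Q_k\le Q_{k-1}$, with equality only if $q_k=M(F_k)$. Thus
$$q_n=Q_n\le Q_{n-1}\le\dots\le Q_0=r_n,$$
and $q_n=r_n$ exactly when all $n$ steps are maximal. In particular $m_n=1/r_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:monot}]
Apply Lemma~\ref{lm:key} with $k=1$, so that $0<s\le1/4$. At $s=1/4$ we have $q_{n+1}=r_{n+1}$. As $s\to0$, the polynomial $F_2=1-x+sx^2$ tends to $E_1$. The maximum of $xF(x)$ on $[0,1]$ depends continuously on $F$, so by \eqref{eq:rec} and induction $F_{n+1}\to E_n$ and $q_{n+1}\to r_n$ for every $n$. Since $q_{n+1}$ is strictly increasing in $s$, we obtain $r_n<r_{n+1}$.
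\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
For $0<q<1$ put
$$\Theta_q(x)=\Psi(q,-x/q)=\sum_{j=0}^\infty q^{\binom j2}(-x)^j,\qquad\text{so that}\quad \Theta_q(x)=1-x\,\Theta_q(qx).$$
By Hadamard's theorem an entire function $f$ of order zero with $f(0)=1$ equals the product of the factors $1-x/z$ over its zeros $z$. Hence $\Psi(q,\cdot)\in\LP^+$ if and only if $\Theta_q\in\cH$.

\smallskip
\emph{Convergence.} The numbers $r_n=1/m_n$ increase to a limit $r\le1/e$. By \eqref{eq:coef}, the coefficient of $(-x)^j$ in $E_n$ lies between $0$ and $r^{\binom j2}$ and tends to $r^{\binom j2}$. Therefore $E_n\to\Theta_r$ uniformly on compact subsets of $\bC$. By Hurwitz's theorem $\Theta_r\in\cH$, and the equality $r_n=M(E_n)$ gives $r=M(\Theta_r)$.

\smallskip
\emph{Maximality of $r$.} Suppose that $\Theta_q\in\cH$ for some $q>r$. Lemma~\ref{lm:step}(i) with $F=G=\Theta_q$ gives $q\le M(\Theta_q)\le1/e$. For $0<s\le1/e$ and $0\le x\le1$ the series
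$$\frac{\partial}{\partial s}\Theta_s(x)=x^2-3s^2x^3+6s^5x^4-\cdots$$
is alternating, and each term is at most $3s^2<1$ times the preceding one in modulus. So its sum is at most $x^2\le1$. With $\xi=\xi(\Theta_q)<1$ we get
$$q-r\le M(\Theta_q)-M(\Theta_r)\le\xi\bigl(\Theta_q(\xi)-\Theta_r(\xi)\bigr)\le\xi\,(q-r)<q-r,$$
a contradiction. Thus $\q$ exists and equals $r$, and $m_n\to1/\q$.

\smallskip
\emph{The double zero.} By Lemma~\ref{lm:step}(iii), for $n\ge2$ the smallest zero $w_n$ of $E_n$ is double and is its only multiple zero. By Hurwitz's theorem $w_n$ tends to the smallest zero $w$ of $\Theta_r$, which is therefore multiple. Now let $v$ be any zero of $\Theta_r$, of multiplicity $\mu$, and let $D$ be a sufficiently small disk centered at $v$. For large $n$ we have $|E_n|<1$ in $D$, and $E_n$ has exactly $\mu$ zeros in $D$. By the last assertion of Lemma~\ref{lm:step}(iii) these zeros coincide. So either $\mu=1$, or $\mu=2$ and $v=w$. Consequently $\tu=-w/r$ is the only multiple zero of $\Psi(r,u)=\Theta_r(-ru)$, and it is double.

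Finally, $\zeta_n=-w_nA_n/A_{n-1}$, whence
$$\widetilde P_n(x)=E_n(-w_nx)\longrightarrow\Theta_r(-wx)=\Psi(\q,-\tu x)$$
uniformly on compact sets.
\end{proof}

\begin{remark}
The logarithmic derivative is used in Lemma~\ref{lm:key} because the coefficients themselves do not act monotonically. If $x^n+a_1x^{n-1}+\dots+a_n$ is kept on the discriminant, with a double root $\zeta<0$, then $\partial a_n/\partial a_i=-\zeta^{\,n-i}$, and these derivatives alternate in sign. (In the proof of Lemma~7 of the arXiv version of \cite{KS} they are asserted to be positive. We have not compared this with the journal version.)
\end{remark}

\section{The iteration scheme with other initial data}

Kostov and Shapiro also start Petrovitch's procedure from other polynomials and obtain the same limit, see \cite[Theorems 13 and 14]{KS}. This is not needed above. We add it because it follows quickly in our normalization, together with a rate of convergence.

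\begin{proposition}
Let $1+a_1x+\dots+a_dx^d$, $d\ge1$, have only simple negative roots. For $n\ge d$ let $a_{n+1}$ be the largest positive number for which $1+a_1x+\dots+a_{n+1}x^{n+1}$ is hyperbolic. Then
$$\frac{a_n^2}{a_{n-1}a_{n+1}}=\frac1{\q}+O\bigl((3/4)^n\bigr).$$
In particular, $m_n=1/\q+O((3/4)^n)$.
\end{proposition}

\begin{proof}
The roots being simple, small values of $a_{d+1}$ preserve hyperbolicity. By Lemma~\ref{lm:step}(i) the permitted values are bounded, so there is a largest one. By \eqref{eq:rec} and Lemma~\ref{lm:step}, for $n>d$ we then have $F_n\in\cH$ and $q_n=M(F_n)$. Put $\Theta=\Theta_{\q}$, and recall that $\Theta\in\cH$ and $M(\Theta)=\q$. Set
$$\delta_n=\sup_{0<x\le1}x^{-2}\,|F_n(x)-\Theta(x)|<\infty .$$

Let $F=\prod_i(1-t_ix)$ be either $F_n$, $n>d$, or $\Theta$. Its coefficient of $x^2$ is $q_{n-1}$ or $\q$, which is at most $1/e<3/8$. Hence $\sum_i t_i^2>1/4$, and
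$$1=\sum_i\frac{t_i\xi}{1-t_i\xi}\ge\xi+\frac{\xi^2}4 .$$
So $\xi(F)<5/6$, and therefore $|q_n-\q|=|M(F_n)-M(\Theta)|\le(5/6)^3\delta_n$. On $[0,1]$ we have $0\le-\Theta'(x)=\sum_it_i\prod_{j\ne i}(1-t_jx)\le1$, where the $t_i$ now refer to $\Theta$. It follows that for $0\le x\le 1$
$$|F_{n+1}(x)-\Theta(x)|=x\,|F_n(q_nx)-\Theta(\q x)|\le q_n^2x^3\delta_n+x^2|q_n-\q| .$$
Thus $\delta_{n+1}\le\bigl((3/8)^2+(5/6)^3\bigr)\delta_n\le\frac34\,\delta_n$, which proves the claim.
\end{proof}

\end{document}
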